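\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{{\bm 1}}
\newcommand{\zero}{{\bm 0}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A short recursion for a family of balanced weighing matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The balanced weighing matrices with parameters
$$
\left(1+18\cdot\frac{9^{m+1}-1}{8},\,9^{m+1},\,4\cdot 9^m\right),
$$
a family due to Kharaghani, Pender and Suda, are obtained by an elementary
recursion. The proof uses only the affine plane of order three and dot products
over the field of order nine. One computation gives both orthogonality and
balance.
\end{abstract}

\section{Introduction}

For a real matrix $W$, let $\overline{W}$ be the matrix of the absolute values
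of its entries. A $(0,\pm1)$-matrix $W$ of order $v$ is a \emph{balanced
weighing matrix} with parameters $(v,k,\lambda)$ if
$$
WW^\top=kI\qquad\text{and}\qquad
\overline{W}\,\overline{W}^\top=(k-\lambda)I+\lambda J,
$$
where $I$ is the identity matrix and $J$ is the all-one matrix. The second
equation says that $\overline{W}$ is the incidence matrix of a symmetric
$(v,k,\lambda)$ design.

The classical examples have parameters
$(\frac{q^{n+1}-1}{q-1},q^n,q^n-q^{n-1})$ with $q$ an odd prime power. Mathon
found an example outside this series, with parameters $(19,9,4)$; see
\cite{dLS,GM}. Kharaghani, Pender and Suda \cite[Theorem~3.4]{KPS} extended it
to the family in the abstract. They substitute three explicit matrices $U,V,Y$
into a classical balanced generalized weighing matrix over $\mathbb{Z}_4$ and
into an orthogonal array, find the distances between the rows of the array from
a theorem of Delsarte, and then evaluate six matrix products. (One of these
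evaluations needs a further hypothesis; see Remark~\ref{rem:sign}.) Their later
paper \cite{KPS2} gives short constructions of weighing matrices and of
symmetric designs with the same parameters, but by two separate substitutions.
Symmetric designs with these parameters go back to Brouwer \cite{B}.

Our aim is a simpler, self-contained proof that the family exists. Each matrix
is made from the preceding one by repeating every row nine times and adjoining
new rows and columns. No balanced generalized weighing matrix is needed as an
input. We check columns instead of rows, so that the only counting fact required
is that a nonzero linear form takes all values equally often. The matrices
$U,V,Y$ are written in closed form, and their properties are derived in a few
lines.

These three matrices, and the idea of combining $U$ and $V$ in a sum of
Kronecker products, are taken from \cite{KPS}. Calculating with the parallel
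classes of an affine plane is a device of Wallis \cite{W} and McFarland
\cite{McF}. The recursion is in the spirit of the constructions of unsigned
designs by Mitchell \cite{Mi} and Rajkundlia \cite{R}, and the table of dot
products that it uses is the usual source of generalized Hadamard matrices and
orthogonal arrays. The results of \cite{KPS} on association schemes are
independent of the existence theorem and are not considered here.

\section{Preliminaries}

\subsection{Signed and unsigned identities}

We write $\one$ and $\zero$ for the all-one and zero columns of length nine, and
we put
$$
G=(9-\mu)I+\mu J .
$$
The sizes of $I$, $J$ and $G$ are determined by the context, and $J$ may be
rectangular. Our identities have two readings.
\begin{itemize}
\item In the \emph{signed} reading, $\mu=0$ and all matrices are as defined.
\item In the \emph{unsigned} reading, $\mu=4$ and every named $(0,\pm1)$-matrix
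or vector $Z$ is replaced by $\overline{Z}$.
\end{itemize}
In both readings $\mu^2=4\mu$. If a $(0,\pm1)$-matrix $X$ of order $v$ satisfies
$X^\top X=9^mG$ in both readings, then $X^\top$ is a balanced weighing matrix
with parameters $(v,9^{m+1},4\cdot9^m)$.

\subsection{The affine plane of order three}

As a vector space over $\F_3$, the field $\F_9$ has four one-dimensional
subspaces $\ell_1,\dots,\ell_4$. Let $L_i$ be the symmetric $(0,1)$-matrix,
indexed by $\F_9$, whose $(s,t)$-entry is $1$ exactly when $s-t\in\ell_i$. A
line has three points, nonparallel lines meet once, and two points lie on one
line. Hence
$$
L_iJ=3J,\qquad L_i^2=3L_i,\qquad L_iL_j=J\ \ (i\ne j),\qquad
L_1+L_2+L_3+L_4=3I+J .
$$
Define four $(0,\pm1)$-matrices by
$$
P=L_1-L_2,\quad Q=L_3-L_4,\quad S=J-L_1-L_2,\quad T=J-L_3-L_4 .
$$
The supports of the $L_i$ overlap only on the diagonal, so
$$
\overline{P}=L_1+L_2-2I,\quad \overline{Q}=L_3+L_4-2I,\quad
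\overline{S}=J-\overline{P},\quad \overline{T}=J-\overline{Q}.
$$
These eight matrices are symmetric and commute with each other.

\begin{lemma}\label{lem:plane}
In both readings,
\begin{enumerate}[\rm(i)]
\item $PJ=QJ=\mu J$;
\item $P^2+Q^2+J=G$ and $PQ=\frac{\mu}{2}(J-I)$;
\item $S^2=P^2+J$, $T^2=Q^2+J$ and $P(Q+T)=Q(P+S)=\mu J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use freely the symmetry that exchanges $(P,S)$ with $(Q,T)$.

\emph{Signed.} We have $PJ=PL_3=PL_4=0$, and so $PQ=PT=0$. Expanding gives
$P^2=3(L_1+L_2)-2J$ and $S^2=3(L_1+L_2)-J$. In particular
$P^2+Q^2=3(3I+J)-4J=9I-J$.

\emph{Unsigned.} We have
$\overline{P}(\overline{Q}+\overline{T})=\overline{P}J=4J$, and so
$\overline{S}^2=(J-\overline{P})^2=\overline{P}^2+J$. Next,
$\overline{P}\,\overline{Q}=4J-2(3I+J)+4I=2(J-I)$. Since
$\overline{P}+\overline{Q}=J-I$, it follows that
$\overline{P}^2+\overline{Q}^2=(J-I)^2-4(J-I)=5I+3J$.
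\end{proof}

\section{Construction}

We start from one $9\times18$ matrix and two $10\times18$ matrices:
$$
Y=\begin{bmatrix}P&Q\end{bmatrix},\qquad
U=\begin{bmatrix}\zero^\top&\one^\top\\ T&P\end{bmatrix},\qquad
V=\begin{bmatrix}\one^\top&\zero^\top\\ Q&S\end{bmatrix}.
$$
For a suitable ordering of $\F_9$ and of the $\ell_i$, these are the matrices
printed in \cite{KPS}. Note that $\overline{U}+\overline{V}=J$. Thus $U$ and $V$
have disjoint supports, and
\begin{equation}\label{eq:twin}
\mu(U+V)=\mu J\qquad\text{in both readings.}
\end{equation}

\begin{lemma}\label{lem:seed}
In both readings, every column of $Y$ has sum $\mu$, and
$$
Y^\top Y+U^\top U=Y^\top Y+V^\top V=G .
$$
In particular $U^\top U=V^\top V$.
\end{lemma}

\begin{proof}
The two sums are
$$
\begin{bmatrix}P^2+T^2&P(Q+T)\\ P(Q+T)&P^2+Q^2+J\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}P^2+Q^2+J&Q(P+S)\\ Q(P+S)&Q^2+S^2\end{bmatrix},
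$$
so everything follows from Lemma~\ref{lem:plane}.
\end{proof}

For $z\in\F_9$, let $Y_z$ be the $9\times18$ matrix whose row $t$ is row $t+z$
of $Y$. Let $p_z$ and $q_z$ be the columns of $P$ and $Q$ indexed by $z$, and
define the $90\times18$ matrix
$$
R_z=U\otimes p_z+V\otimes q_z .
$$
The two summands have disjoint supports. Therefore $R_z$ is a $(0,\pm1)$-matrix,
and its defining formula holds in both readings. We divide the rows of a matrix
into consecutive groups of nine, called \emph{bands}. So $Y_z$ is a single band,
and $R_z$ consists of ten bands.

\begin{lemma}\label{lem:blocks}
In both readings, the following hold for $z,w\in\F_9$.
\begin{enumerate}[\rm(i)]
\item Every band of $Y_z$ or $R_z$ has all its column sums equal to $\mu$.
\item $Y_z^\top Y_w=Y^\top Y_{w-z}$, and $\sum_{d\in\F_9}Y^\top Y_d=\mu^2J$.
\item $R_z^\top R_z=8U^\top U$, and $R_z^\top R_w=5\mu J-U^\top U$ if $z\ne w$.
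\end{enumerate}
\end{lemma}

\begin{proof}
(i): The column sums of $Y_z$ are those of $Y$. By Lemma~\ref{lem:plane}~(i),
the column sums of the bands of $R_z$ are the entries of $\mu U+\mu V$, which is
$\mu J$ by \eqref{eq:twin}.

(ii): The first identity follows on translating the row index by $z$. For the
second, $Y$ has column sums $\mu$, so $\sum_dY_d=\mu J$ and $Y^\top J=\mu J$.

(iii): Since $U^\top U=V^\top V$ and $PQ=QP$,
$$
R_z^\top R_w=(P^2+Q^2)_{zw}\,U^\top U+(PQ)_{zw}\,(U^\top V+V^\top U).
$$
By Lemma~\ref{lem:plane}~(ii), the two coefficients are $8$ and $0$ if $z=w$.
Otherwise they are $\mu-1$ and $\mu/2$, and then \eqref{eq:twin} gives
\[
R_z^\top R_w=\tfrac{\mu}{2}(U+V)^\top(U+V)-U^\top U=5\mu J-U^\top U .\qedhere
\]
\end{proof}

We can now give the recursion. Put $v_m=1+18\cdot\frac{9^{m+1}-1}{8}$. For
$m\geq1$, let $\Pi$ contain one nonzero vector from each one-dimensional
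$\F_9$-subspace of $\F_9^m$, so that $|\Pi|=\frac{9^m-1}{8}$. With
$x\cdot a=\sum_i x_ia_i$, form the block matrix
$$
D_m=\begin{bmatrix}
(Y_{x\cdot a})_{x\in\F_9^m,\;a\in\F_9^m}\\[3pt]
(R_{u\cdot a})_{u\in\Pi,\;a\in\F_9^m}
\end{bmatrix},
$$
whose block columns are indexed by $a$. It has $18\cdot9^m$ columns and
$9^m+10|\Pi|=v_{m-1}$ bands. Define
$$
X_0=\begin{bmatrix}\one&Y\\ 0&U\end{bmatrix},\qquad
X_m=\begin{bmatrix}X_{m-1}\otimes\one&D_m\\ 0&U\ \ U\ \cdots\ U\end{bmatrix},
$$
with one copy of $U$ under each block column of $D_m$. Since
$9v_{m-1}+10=v_{m-1}+18\cdot9^m=v_m$, the matrix $X_m$ is a square
$(0,\pm1)$-matrix of order $v_m$.

We prove by induction that, in both readings,
\begin{equation}\label{eq:gram}
X_m^\top X_m=9^mG .
\end{equation}
For $m=0$ this is Lemma~\ref{lem:seed}. Let $m\ge1$, and call the first
$v_{m-1}$ columns of $X_m$ old and the others new.

\smallskip
\emph{Two old columns.} The Gram matrix of the old columns is
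$9X_{m-1}^\top X_{m-1}=9^mG$.

\smallskip
\emph{An old and a new column.} An old column is constant on each band, so
Lemma~\ref{lem:blocks}~(i) gives
$$
(X_{m-1}\otimes\one)^\top D_m=\mu X_{m-1}^\top J=9^m\mu J .
$$
The last step is trivial in the signed reading. In the unsigned reading it holds
because, by induction, each column of $\overline{X}_{m-1}$ contains $9^m$ ones.

\smallskip
\emph{Two new columns.} The inner products between the block columns $a$ and $b$
of $X_m$ form the matrix
$$
\Gamma_{ab}=\sum_{x\in\F_9^m}Y_{x\cdot a}^\top Y_{x\cdot b}
+\sum_{u\in\Pi}R_{u\cdot a}^\top R_{u\cdot b}+U^\top U .
$$
By Lemmas~\ref{lem:blocks} and \ref{lem:seed},
$$
\Gamma_{aa}=9^mY^\top Y+(8|\Pi|+1)U^\top U=9^m(Y^\top Y+U^\top U)=9^mG .
$$
If $a\ne b$, the linear form $x\mapsto x\cdot(b-a)$ takes each value $9^{m-1}$
times on $\F_9^m$. It therefore vanishes at $\frac{9^{m-1}-1}{8}$ elements of
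$\Pi$ and is nonzero at the other $9^{m-1}$. By Lemma~\ref{lem:blocks}~(ii) and
(iii),
\begin{align*}
\Gamma_{ab}
&=9^{m-1}\mu^2J+(9^{m-1}-1)U^\top U+9^{m-1}(5\mu J-U^\top U)+U^\top U\\
&=9^{m-1}(\mu^2+5\mu)J=9^m\mu J .
\end{align*}

This establishes \eqref{eq:gram}, and the matrices $X_m^\top$ give the main
result.

\begin{theorem}\label{thm:main}
For every integer $m\ge0$, there is a balanced weighing matrix with parameters
$$
\left(1+18\cdot\frac{9^{m+1}-1}{8},\,9^{m+1},\,4\cdot 9^m\right).
$$
\end{theorem}

\begin{remark}\label{rem:sign}
The recursion also avoids a sign problem in the arXiv text of \cite{KPS}; we
have not compared the journal version. There one takes an arbitrary balanced
generalized weighing matrix $W=A-iB$ of order $\frac{9^{m+1}-1}{8}$ and weight
$9^m$ over $\{\pm1,\pm i\}$, with $A,B$ real, and sets
$R=A\otimes U+B\otimes V$. The orthogonality of $W$ gives
$AA^\top+BB^\top=9^mI$ and $AB^\top=BA^\top$. The matrix $UV^\top$ is symmetric,
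so
$$
RR^\top=9^{m+1}I+2AB^\top\otimes UV^\top .
$$
In the proof of \cite[Lemma~3.3~(i)]{KPS} the mixed terms are cancelled as
though $UV^\top$ were skew-symmetric. As $(UV^\top)_{12}=3$, that step requires
$AB^\top=0$, which does not hold for every $W$. Indeed, by balance some column
$\alpha-i\beta$ of $W$ has $\alpha\ne0\ne\beta$. Multiplying this column by $i$
gives another admissible $W$, and changes $AB^\top$ by
$-(\alpha\beta^\top+\beta\alpha^\top)\ne0$. In the proof above, the
corresponding terms vanish in the signed reading because $PQ=0$.
\end{remark}

\end{document}
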